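\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\P{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pythagoras numbers of totally real orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021, Kala and Yatsyna showed that an order in a totally real field of degree $d$ has Pythagoras number at most $g(d)$, the number of squares needed in the quadratic Waring problem in $d$ variables. This bound was known to be attained for $d \leq 4$. We prove that it is attained in every degree, and that an order can fall short of it only if it has a subring other than $\Z$ of bounded discriminant. In particular, all but finitely many totally real orders of prime degree $d$ have Pythagoras number $g(d)$; this is $6$ for cubic orders and $8$ for quintic orders. The same holds for sums of squares of linear forms in any number of variables. Lastly, we treat all but finitely many totally real quartic fields and prove a conjecture of Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a on biquadratic fields.
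\end{abstract}

\maketitle

\section{Introduction}

One of the basic additive invariants of an order $\O$ in a number field is its Pythagoras number $\P(\O)$, the least $s$ such that every sum of squares in $\O$ is a sum of $s$ squares. More generally, let $g_{\O}(n)$ be the least $s$ such that every sum of squares of linear forms in $n$ variables over $\O$ is a sum of $s$ such squares, so that $\P(\O)=g_{\O}(1)$. The determination of $g(n)=g_{\Z}(n)$ is the quadratic Waring problem. We have $g(n)=n+3$ for $n \leq 5$ by the work of Lagrange, Mordell \cite{Mo} and Ko \cite{Ko}, and $g(6)=10$ by Kim and Oh \cite{KO}. For every $n$, the number $g(n)$ is finite (see \cite{BCIL}) and at least $n+3$.

If the field is not totally real, then $\P(\O) \leq 5$. Totally real fields behave differently. Peters \cite{Pe} showed that all but finitely many real quadratic orders have Pythagoras number exactly $5$. Scharlau \cite{Sch} showed that $\P(\O)$ is unbounded on totally real orders, and asked whether it can be bounded in terms of the degree. Kala and Yatsyna answered this with the case $n=1$ of the following result, and the general case is due to Kr\'asensk\'y and Yatsyna.

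\begin{theorem}[\cite{KY}, \cite{KrY} Theorem~1.1]
\label{thm:KY}
If $\O$ is an order in a number field of degree $d$, then $g_{\O}(n) \leq g(nd)$. In particular, $\P(\O) \leq g(d)$.
\end{theorem}

Beyond degree $2$, equality has been established in explicit families. Tinkov\'a \cite{Ti1} found orders with $\P(\O)=6$ in the simplest cubic fields, and Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a \cite{KRS} found infinitely many biquadratic fields with $\P(\O_{K})=7$. As far as we know, no order with $\P(\O)=g(d)$ has been found for any $d \geq 5$. There are also exceptions. The cubic field of discriminant $49$ has $\P(\O_{K})=4$ \cite{Kr}, and $\P(\O_{K}) \leq 5$ for every totally real quartic field containing $\sqrt{5}$ \cite{KRS} or $\sqrt{2}$ \cite{HH}. The following conjecture concerns the other biquadratic fields.

\begin{conj}[\cite{KRS} Conjecture~1.6(1)]
\label{conj:KRS}
All but finitely many totally real biquadratic fields $K$ containing neither $\sqrt{2}$ nor $\sqrt{5}$ satisfy $\P(\O_{K}) \geq 6$.
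\end{conj}

The results of \cite{KRS}, Tinkov\'a \cite{Ti2} and Dombek \cite{Do} together settle this conjecture except for the fields containing $\sqrt{3}$.

The aim of this paper is to extend Peters' theorem to every degree. We show that equality in Theorem~\ref{thm:KY} is the rule, and that small subfields are the only source of exceptions.

\begin{theorem}
\label{thm:orders}
Let $d \geq 2$ and $n \geq 1$. There is a constant $C$ with the following property. If $\O$ is an order in a totally real field $K$ of degree $d$, and $\disc(\O \cap F)>C$ for every field $F$ with $\Q \neq F \subseteq K$, then
\[
g_{\O}(n)=g(nd).
\]
In particular, this equality holds for all but finitely many orders in totally real fields of degree $d$ that have no proper subfield other than $\Q$. It also holds for the rings of integers of infinitely many totally real fields of degree $d$.
\end{theorem}

Thus $g(d)$ is exactly the largest Pythagoras number of a ring of integers of degree $d$. With finitely many exceptions, totally real cubic orders have Pythagoras number $6$, totally real quintic orders have Pythagoras number $8$, and real quadratic orders have $g_{\O}(3)=10$.

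We can also say what happens when small subfields are present. Let $K$ be totally real and let $V \neq 0$ be a finite-dimensional $K$-vector space. By a \emph{lattice} in $V$ we mean a finitely generated subgroup $M$ that spans $V$ over $\Q$. For a subfield $F$ of $K$, let $g_{F}(M)$ be the least $s$ such that every sum of squares of elements of $M$ in the symmetric square $\Sym^{2}_{F}V$ is a sum of $s$ such squares. For example, $g_{K}(\O^{n})=g_{\O}(n)$, while $g_{\Q}(M)=g(N)$ if $M$ has rank $N$ over $\Z$. We write $R_{F}(M)$ for the order $\{ a \in F : aM \subseteq M \}$.

\begin{theorem}
\label{thm:main}
For every $N$ there is a constant $C(N)$ with the following property. For all $K$, $V$ and $M$ as above with $M$ of rank $N$ over $\Z$, there is a subfield $F$ of $K$ such that
\[
\disc R_{F}(M) \leq C(N) \quad \text{and} \quad g_{K}(M)=g_{F}(M).
\]
\end{theorem}

So in each degree, the Pythagoras numbers of all totally real orders are given by Waring problems over finitely many fixed rings. In degree $4$ this leads to the following result, which contains Conjecture~\ref{conj:KRS}.

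\begin{theorem}
\label{thm:quartic}
For all but finitely many totally real quartic fields $K$, we have
\[
\def\arraystretch{1.4}
\P(\O_{K}) =
\left\{
\begin{array}{ll}
5 & \text{if $\sqrt{2} \in K$ or $\sqrt{5} \in K$},\\
g_{\Z[\sqrt{3}]}(2) & \text{if $\sqrt{3} \in K$},\\
7 & \text{otherwise}.
\end{array}
\right.
\]
Moreover, $g_{\Z[\sqrt{3}]}(2) \in \{6,7\}$.
\end{theorem}

We do not decide between $6$ and $7$ here; the value $6$ is expected in \cite{KrY}. Our proof of Theorem~\ref{thm:main} is by compactness and gives no value for $C(N)$, so we do not list the exceptional orders either.

The proof of Theorem~\ref{thm:KY} regards a sum of squares in $\O$ as the value of a quadratic form over $\Z$ at an integral basis. To reverse the inequality, one has to control the quadratic relations among the elements of the basis, since adding a relation to a form may shorten it. For explicit families this is done by computation in the papers cited above. In general the relations cannot be avoided; every power basis of degree at least $3$ satisfies $1 \cdot \rho^{2}=\rho \cdot \rho$. We show that a relation which persists along a sequence of fields, and does not come from a fixed subfield, is indefinite on a suitable hyperplane. We then move a form of maximal length until it is very small on that hyperplane, so that no such relation can be added to it.

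Section~\ref{sec:pre} contains notation and the two general results that we need. In Section~\ref{sec:limits}, we attach a fixed subfield to any sequence of lattices. The hyperplanes are constructed in Section~\ref{sec:rel} and used in Section~\ref{sec:length}. Section~\ref{sec:binary} deals with binary forms over real quadratic fields, and in Section~\ref{sec:proofs} we complete the proofs of Theorems~\ref{thm:orders}, \ref{thm:main} and \ref{thm:quartic}.

\section{Preliminaries}
\label{sec:pre}

Let $K$ be a totally real field of degree $d$, let $V$ have dimension $n$ over $K$, and let $M$ be a lattice in $V$, of rank $N=nd$. We denote by $E$ the real vector space of $\Q$-linear maps $V \to \R$, which is the dual of $V \otimes_{\Q} \R$.

Let $F$ be a subfield of $K$. For each embedding $\tau \colon F \to \R$, let $V_{\tau}$ be the subspace of $V \otimes_{\Q} \R$ on which $F$ acts through $\tau$, and put
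\[
E_{\tau}=\{ \xi \in E : \xi(ax)=\tau(a)\xi(x) \text{ for all } a \in F,\ x \in V \}.
\]
Then $V \otimes_{\Q} \R=\bigoplus V_{\tau}$ and $E=\bigoplus E_{\tau}$. The space $E_{\tau}$ is dual to $V_{\tau}$, annihilates the other summands, and has dimension $N/[F:\Q]$.

We regard elements of $\Sym^{2}_{\Q}V$ as quadratic forms on $E$, by putting $x^{2}(\xi)=\xi(x)^{2}$. We have
\[
\left( \Sym^{2}_{F}V \right) \otimes_{\Q} \R=\bigoplus_{\tau} \Sym^{2}_{\R} V_{\tau},
\]
and under this identification the natural map $\Sym^{2}_{\Q}V \to \Sym^{2}_{F}V$ restricts a form to the subspaces $E_{\tau}$. So a form has image zero if and only if it vanishes on every $E_{\tau}$.

If $Q \in \Sym^{2}_{\Q}V$ is a sum of squares of elements of $M$, then its \emph{length over $F$} is the least $s$ for which there are $y_{1},\ldots,y_{s} \in M$ such that $y_{1}^{2}+\cdots+y_{s}^{2}$ and $Q$ have the same image in $\Sym^{2}_{F}V$. The largest length over $F$ is $g_{F}(M)$. Enlarging $F$ cannot increase a length, so
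\begin{equation}
\label{eq:mono}
g_{F'}(M) \leq g_{F}(M) \leq g(N) \quad \text{for } F \subseteq F' \subseteq K.
\end{equation}
This is the argument behind Theorem~\ref{thm:KY}.

We need a substitute in higher degree for the reduced bases that continued fractions provide in real quadratic fields. It comes from the following theorem of Solan \cite{So}, proved earlier for compact orbits by McMullen \cite{Mc}: every lattice of covolume $1$ in $\R^{N}$ is carried by some positive diagonal matrix of determinant $1$ to a lattice whose successive minima are all equal.

\begin{lemma}
\label{lem:basis}
There is a constant $c(N)$ such that $M$ has a $\Z$-basis $b_{1},\ldots,b_{N}$ with the following property. There are $\xi_{1},\ldots,\xi_{N} \in E$, each lying in $E_{\sigma}$ for some embedding $\sigma$ of $K$, such that the matrix $\left( \xi_{k}(b_{l}) \right)$ has determinant $\pm 1$ and entries of absolute value at most $c(N)$.
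\end{lemma}

\begin{proof}
Choose a basis $\xi_{1},\ldots,\xi_{N}$ of $E$ from the union of the $E_{\sigma}$'s. Scale it so that $x \mapsto (\xi_{1}(x),\ldots,\xi_{N}(x))$ maps $M$ onto a lattice of covolume $1$. By Solan's theorem, we can rescale the $\xi_{k}$'s so that the successive minima of this lattice are also equal. By Minkowski's theorem they are then bounded in terms of $N$. Hence the lattice has a basis whose vectors have length bounded in terms of $N$.
\end{proof}

The second result that we need is Rado's theorem on independent representatives.

\begin{lemma}
\label{lem:rado}
Let $A_{1},\ldots,A_{r}$ be subspaces of a finite-dimensional vector space. If, for each $m$, the sum of any $m$ of them has dimension at least $m$, then there are linearly independent vectors $a_{1} \in A_{1},\ldots,a_{r} \in A_{r}$.
\end{lemma}

\begin{proof}
Apply \cite{Ra} to bases of the $A_{k}$'s.
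\end{proof}

\section{Limits of the eigenspaces}
\label{sec:limits}

Throughout this section and the next two, we fix $n$ and $d$, and a sequence of triples $(K_{j},V_{j},M_{j})$, $j \geq 1$, as in Section~\ref{sec:pre}. We identify $M_{j}$ with $M=\Z^{N}$ by means of a basis from Lemma~\ref{lem:basis}. Then all the $V_{j}$'s become $V=\Q^{N}$, the space $E$ is the same for all $j$, and $K_{j}$ is a subfield of the matrix algebra $\End(\Q^{N})$. We number the embeddings of $K_{j}$ as $\sigma_{j,i}$, with $i \in I=\{1,\ldots,d\}$. The corresponding eigenspaces $E_{j,i}$ have dimension $n$, and $E=\bigoplus_{i \in I} E_{j,i}$ for every $j$.

To avoid passing to subsequences repeatedly, we fix a non-principal ultrafilter on the positive integers. We say that a statement holds for \emph{almost all} $j$ if the set of $j$ for which it holds is in the ultrafilter. Such sets are infinite and closed under finite intersections, and any function of $j$ with finitely many values is constant for almost all $j$.

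Fix $i \in I$. The subspaces of $E$ that contain $E_{j,i}$ for almost all $j$ are closed under finite intersections, so there is a smallest one, which we call $U_{i}$. For $S \subseteq I$, put $U_{S}=\sum_{i \in S}U_{i}$. Let $J$ be any set in the ultrafilter such that $E_{j,i} \subseteq U_{i}$ for all $j \in J$ and $i \in I$, and put
\[
Z_{i}=\bigcup_{j \in J} E_{j,i}.
\]

\begin{lemma}
\label{lem:generic}
If $U$ is a proper subspace of $U_{i}$, then $E_{j,i} \not\subseteq U$ for almost all $j$. Moreover, $Z_{i}$ is not contained in a finite union of proper subspaces of $U_{i}$.
\end{lemma}

\begin{proof}
The first statement follows from the minimality of $U_{i}$. Given finitely many proper subspaces, we can therefore find $j \in J$ such that none of them contains $E_{j,i}$. Their union does not contain $E_{j,i}$ either, since a real vector space is not a finite union of proper subspaces.
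\end{proof}

We always have $\dim U_{S} \geq n|S|$. In the following proposition, we show that the cases of equality are explained by a common subfield of the $K_{j}$'s.

\begin{prop}
\label{prop:field}
There is a field $F \subseteq \End(\Q^{N})$, and a partition of $I$ into sets $B_{\tau}$ indexed by the embeddings $\tau$ of $F$, with the following properties.

\textup{a)} We have $F \subseteq K_{j}$ for almost all $j$.

\textup{b)} We have $E_{\tau}=U_{B_{\tau}}=\bigoplus_{i \in B_{\tau}}E_{j,i}$ for all $j \in J$.

\textup{c)} If $S$ is a non-empty proper subset of $B_{\tau}$, then $\dim U_{S} \geq n|S|+1$.
\end{prop}

\begin{proof}
We first describe the action of the Galois group. The space $E_{j,i}$ is defined over $\sigma_{j,i}(K_{j})$. By Lemma~\ref{lem:generic}, $U_{i}$ is a sum of finitely many of the $E_{j,i}$'s. Since the $K_{j}$'s are totally real, there is a finite Galois extension $L \subset \R$ of $\Q$ over which all the $U_{i}$'s are defined.

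Let $L_{j} \subset \R$ be the compositum of $L$ and all the conjugates of $K_{j}$. An element $\gamma_{j} \in \Gal(L_{j}/\Q)$ determines a pair $(\gamma,\pi)$, where $\gamma$ is its restriction to $L$ and $\pi$ is the permutation of $I$ given by $\gamma_{j} \circ \sigma_{j,i}=\sigma_{j,\pi(i)}$. Acting on coordinates, $\gamma_{j}$ takes $E_{j,i}$ to $E_{j,\pi(i)}$. These pairs form a subgroup of the finite group $\Gal(L/\Q) \times S_{d}$, which acts transitively on $I$. For almost all $j$, it is one and the same subgroup $G$.

If $(\gamma,\pi) \in G$, then $E_{j,\pi(i)} \subseteq \gamma U_{i}$ for almost all $j$, and so $U_{\pi(i)} \subseteq \gamma U_{i}$. Summing the dimensions over $i$, we see that all these inclusions are equalities. Hence
\begin{equation}
\label{eq:dim}
\dim U_{\pi(S)}=\dim U_{S} \quad \text{for all } S \subseteq I.
\end{equation}

Call $S$ \emph{tight} if $\dim U_{S}=n|S|$. For any $j \in J$, this is equivalent to $U_{S}=\bigoplus_{i \in S}E_{j,i}$. The set $I$ is tight. If $S$ and $S'$ are tight, then so is $S \cap S'$, because
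\[
U_{S \cap S'} \subseteq U_{S} \cap U_{S'}=\bigoplus_{i \in S \cap S'}E_{j,i}.
\]
So the minimal non-empty tight sets $B_{1},\ldots,B_{e}$ are pairwise disjoint. By \eqref{eq:dim} they are permuted by $G$, and by transitivity they cover $I$. They satisfy c) by minimality.

For almost all $j$, we have thus obtained a Galois-invariant partition of the embeddings of $K_{j}$. By Galois theory, there is a subfield $F_{j}$ of $K_{j}$, of degree $e$, such that two embeddings agree on $F_{j}$ exactly when their indices lie in the same part. The eigenspaces of $F_{j}$ in $E$ are then $U_{B_{1}},\ldots,U_{B_{e}}$.

Now let $F$ be the algebra of all elements of $\End(\Q^{N})$ whose transpose acts by a scalar on each of $U_{B_{1}},\ldots,U_{B_{e}}$. It does not depend on $j$, and it contains $F_{j}$. Its dimension over $\Q$ is at most $e$, since rational matrices that are linearly independent over $\Q$ remain so over $\R$. Therefore $F=F_{j}$ for almost all $j$, which gives a) and b).
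\end{proof}

\section{Relations among squares}
\label{sec:rel}

Let $W_{j}$ be the kernel of $\Sym^{2}_{\Q}V \to \Sym^{2}_{K_{j}}V$, and put
\[
W=\{ w \in \Sym^{2}_{\Q}V : w \in W_{j} \text{ for almost all } j \}.
\]
This is a subspace. Applying the definition to a basis of it, we see that $W \subseteq W_{j}$ for almost all $j$. We shrink $J$ so that this holds for all $j \in J$. Then every form in $W$ vanishes on all the sets $Z_{i}$.

We start by showing that only the relations in $W$ can shorten a fixed form. This is where our choice of bases is used.

\begin{lemma}
\label{lem:lift}
Let $Q \in \Sym^{2}_{\Q}V$ be a sum of squares of elements of $M$, and suppose that its length over $K_{j}$ is at most $s$ for almost all $j$. Then there are $y_{1},\ldots,y_{s} \in M$ such that $y_{1}^{2}+\cdots+y_{s}^{2}-Q \in W$.
\end{lemma}

\begin{proof}
For almost all $j$, there are $y_{j,1},\ldots,y_{j,s} \in M$ with $\sum_{k} y_{j,k}^{2}-Q \in W_{j}$. For $\xi \in E_{j,i}$, this gives $\xi(y_{j,k})^{2} \leq Q(\xi)$. We apply this inequality to the $N$ linear forms from Lemma~\ref{lem:basis}. Their matrix and its inverse are bounded independently of $j$, so the vectors $y_{j,k} \in \Z^{N}$ are too. Hence $(y_{j,1},\ldots,y_{j,s})$ is the same for almost all $j$.
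\end{proof}

Let $F$ be the field from Proposition~\ref{prop:field}. We fix a Euclidean norm on each $V_{\tau}$ and give $E_{\tau}$ the dual norm. For a quadratic form $w$ on $E$, let $\|w\|_{\tau}$ be the maximum of $|w|$ on the unit sphere of $E_{\tau}$.

\begin{prop}
\label{prop:hyper}
Suppose that $[F:\Q]<d$. There are $\eta>0$ and, for each $\tau$, a non-empty open set $\Omega_{\tau}$ of lines in $V_{\tau}$ with the following property. For all $\Lambda \in \Omega_{\tau}$ and $w \in W$, there is a unit vector $\xi \in E_{\tau}$ that vanishes on $\Lambda$ and satisfies
\[
w(\xi) \leq -\eta \|w\|_{\tau}.
\]
\end{prop}

\begin{proof}
Fix $\tau$. Put $B=B_{\tau}$ and $r=\dim E_{\tau}=n|B|$. We have $r \geq 2$, since $r=N/[F:\Q]$. The proof has three steps.

a) \emph{There is a hyperplane $H$ of $E_{\tau}$ that is spanned by points of $\bigcup_{i \in B}Z_{i}$ and contains no $U_{k}$ with $k \in B$.}

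Let $i_{1},\ldots,i_{r-1}$ be a list of elements of $B$ in which one element occurs $n-1$ times and all the others occur $n$ times. For $k \in B$, consider the $r$ subspaces
\[
U_{i_{1}},\ldots,U_{i_{r-1}},U_{k}.
\]
Take some of them, and let $S \neq \emptyset$ be the set of indices that occur. If $S \neq B$, then we have taken at most $n|S|+1$ subspaces, and their sum has dimension at least $n|S|+1$ by Proposition~\ref{prop:field}c). If $S=B$, then their sum has dimension $r$. So Lemma~\ref{lem:rado} applies. It gives a vector $u_{k} \in U_{k}$ such that the multilinear form
\[
D_{k}(p_{1},\ldots,p_{r-1})=\det(p_{1},\ldots,p_{r-1},u_{k})
\]
is not identically zero on $U_{i_{1}} \times \cdots \times U_{i_{r-1}}$. Here the determinant is taken in a fixed basis of $E_{\tau}$.

We now choose $p_{1} \in Z_{i_{1}},\ldots,p_{r-1} \in Z_{i_{r-1}}$ in turn, so that after each choice no $D_{k}$ is identically zero in the remaining variables. At the $m$-th choice, each $k$ excludes a proper subspace of $U_{i_{m}}$, so this is possible by Lemma~\ref{lem:generic}. At the end, $D_{k}(p_{1},\ldots,p_{r-1}) \neq 0$ for every $k \in B$. Hence the $p_{m}$'s span a hyperplane $H$ containing none of the $u_{k}$'s.

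b) \emph{If $w \in W \otimes_{\Q} \R$ is non-negative on $H$, then $w$ vanishes on $E_{\tau}$.}

The zeros of a semidefinite form make up a subspace, and $w(p_{m})=0$ for all $m$. So $w$ vanishes on $H$. Let $h$ be a linear form on $E_{\tau}$ with kernel $H$. Then the restriction of $w$ to $E_{\tau}$ equals $hh'$ for some linear form $h'$.

By a), $H \cap U_{k}$ is a proper subspace of $U_{k}$ for each $k \in B$. By Lemma~\ref{lem:generic}, there is $j \in J$ such that $h$ is not identically zero on any $E_{j,k}$ with $k \in B$. Since $hh'$ vanishes on these spaces, so does $h'$. They span $E_{\tau}$, and so $h'=0$.

c) \emph{Conclusion.}

Let $\Lambda_{0} \subseteq V_{\tau}$ be the line whose annihilator in $E_{\tau}$ is $H$. Suppose that the required property fails for every neighbourhood of $\Lambda_{0}$ and every $\eta>0$. Then there are lines $\Lambda_{m} \to \Lambda_{0}$ and forms $w_{m} \in W \otimes_{\Q} \R$ with $\|w_{m}\|_{\tau}=1$, such that $w_{m}(\xi)>-1/m$ for all unit vectors $\xi \in E_{\tau}$ vanishing on $\Lambda_{m}$. The restrictions of the $w_{m}$'s to $E_{\tau}$ have a limit point, which is again the restriction of a form in $W \otimes_{\Q} \R$. It has norm $1$ and is non-negative on $H$, contradicting b).

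Finally, we take the smallest of the values of $\eta$ obtained for the different $\tau$'s.
\end{proof}

\section{Sums of squares of maximal length}
\label{sec:length}

Automorphisms of $M$ that are $F$-linear preserve lengths over $F$. We use them to make a given form small on the hyperplanes from Proposition~\ref{prop:hyper}.

\begin{lemma}
\label{lem:flat}
Suppose that $r=\dim_{F}V \geq 2$. For each $\tau$, let $\Omega_{\tau}$ be a non-empty open set of lines in $V_{\tau}$. Given $x_{1},\ldots,x_{s} \in M$ and $\varepsilon>0$, there are lines $\Lambda_{\tau} \in \Omega_{\tau}$ and an $F$-linear automorphism $\gamma$ of $V$ with $\gamma M=M$, such that the component of $\gamma x_{k}$ in $V_{\tau}$ is within $\varepsilon$ of $\Lambda_{\tau}$ for all $k$ and $\tau$.
\end{lemma}

\begin{proof}
Choose an $F$-basis, so that $V=F^{r}$ and each $V_{\tau}$ is $\R^{r}$. Let $A \in \mathrm{GL}_{r}(\Z)$ be the companion matrix of $t^{r}-3t^{r-1}-1$. By Rouch\'e's theorem, $r-1$ of its eigenvalues lie in the open unit disc. The remaining one is real; let $v \in \R^{r}$ be an eigenvector for it. For every $x \in \R^{r}$, the distance from $A^{m}x$ to $\R v$ tends to $0$ as $m \to \infty$.

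For some integer $c>0$ we have $c\O_{F}^{r} \subseteq M \subseteq c^{-1}\O_{F}^{r}$. The matrix $A$ permutes the finitely many groups between these two. After replacing $A$ by a power, we may therefore assume that $AM=M$.

Since $F^{r}$ is dense in $\bigoplus V_{\tau}$, there is $z \in F^{r}$ such that, for each $\tau$, the line $\R\tau(z)$ lies in $\Omega_{\tau}$ and differs from $\R v$. By density again, there is an $F$-linear form $\varphi$ with $\varphi(z)=0$ whose conjugates $\varphi^{\tau}$ all satisfy $\varphi^{\tau}(v) \neq 0$. Consider the map
\[
T \colon x \mapsto x+l\varphi(x)z.
\]
If the integer $l$ is sufficiently divisible, then $T$ and its inverse $x \mapsto x-l\varphi(x)z$ preserve $M$. If $l$ is also large, then for each $\tau$ the line $\Lambda_{\tau}$ spanned by $v+l\varphi^{\tau}(v)\tau(z)$ lies in $\Omega_{\tau}$. Fix such an $l$. As $T$ takes $\R v \subseteq V_{\tau}$ to $\Lambda_{\tau}$, the map $\gamma=TA^{m}$ has the required property for large $m$.
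\end{proof}

\begin{prop}
\label{prop:equal}
For almost all $j$, we have $g_{K_{j}}(M)=g_{F}(M)$.
\end{prop}

\begin{proof}
If $[F:\Q]=d$, then $K_{j}=F$ for almost all $j$ and there is nothing to prove. So assume that $[F:\Q]<d$, and let $\eta$ and $\Omega_{\tau}$ be as in Proposition~\ref{prop:hyper}. Put $s=g_{F}(M)$, which is finite by \eqref{eq:mono}. Choose $x_{1},\ldots,x_{s} \in M$ such that $x_{1}^{2}+\cdots+x_{s}^{2}$ has length $s$ over $F$.

Let $\Gamma \subseteq \Sym^{2}_{\Q}V$ be the group generated by the squares of elements of $M$. Its image in the $\Q$-vector space $\Sym^{2}_{F}V$ is finitely generated, and hence discrete in $(\Sym^{2}_{F}V) \otimes_{\Q} \R$. So there is $\delta>0$ such that any $w \in \Gamma$ with $\|w\|_{\tau}<\delta$ for all $\tau$ has image zero in $\Sym^{2}_{F}V$.

Choose $\varepsilon>0$ with $s\varepsilon^{2}<\eta\delta$. Let $\gamma$ and $\Lambda_{\tau}$ be given by Lemma~\ref{lem:flat}, and put
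\[
Q=(\gamma x_{1})^{2}+\cdots+(\gamma x_{s})^{2}.
\]
Then $Q$ has length $s$ over $F$, and
\begin{equation}
\label{eq:small}
Q(\xi) \leq s\varepsilon^{2} \quad \text{for every unit vector $\xi \in E_{\tau}$ vanishing on $\Lambda_{\tau}$}.
\end{equation}

Suppose that the proposition is false. By \eqref{eq:mono}, we then have $g_{K_{j}}(M) \leq s-1$ for almost all $j$. Lemma~\ref{lem:lift} gives $y_{1},\ldots,y_{s-1} \in M$ such that
\[
w=y_{1}^{2}+\cdots+y_{s-1}^{2}-Q \in W \cap \Gamma.
\]
For each $\tau$, take the vector $\xi$ that Proposition~\ref{prop:hyper} provides for $\Lambda_{\tau}$ and $w$. Using \eqref{eq:small}, we obtain
\[
\eta\|w\|_{\tau} \leq -w(\xi) \leq Q(\xi) \leq s\varepsilon^{2}<\eta\delta.
\]
Hence $w$ has image zero in $\Sym^{2}_{F}V$. So $Q$ has length at most $s-1$ over $F$, which is a contradiction.
\end{proof}

\section{Binary forms over real quadratic fields}
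\label{sec:binary}

In this section, $F=\Q(\sqrt{D})$ with $D>1$ squarefree, and $x'$ denotes the conjugate of $x \in F$. Up to isomorphism, an $\O_{F}$-lattice of rank $2$ has the form $M=\O_{F}X \oplus \mathfrak{a}Y$ for a fractional ideal $\mathfrak{a}$. We view $\Sym^{2}_{F}V$ as the space of binary quadratic forms in $X$ and $Y$. By \eqref{eq:mono}, we have $g_{F}(M) \leq g(4)=7$.

For $D \neq 2,3,5$, Kr\'asensk\'y and Yatsyna \cite[Theorem~1.3]{KrY} proved that the value $7$ is attained for some $\mathfrak{a}$. We need it for every $\mathfrak{a}$, and we also need a lower bound for $D=3$.

\begin{prop}
\label{prop:binary}
For every fractional ideal $\mathfrak{a}$, the number $g_{F}(\O_{F}X \oplus \mathfrak{a}Y)$ is $5$ if $D=2$ or $5$, is $6$ or $7$ if $D=3$, and is $7$ otherwise.
\end{prop}

\subsection{$D=2,5,6,7,13,17$}

These fields have class number $1$, so the number in question is $g_{\O_{F}}(2)$. It equals $5$ for $D=5$ by Sasaki \cite{Sa} (a full proof is in \cite{KRS}) and for $D=2$ by He and Hu \cite{HH}. In the other four cases it equals $7$ by \cite[Theorem~1.3]{KrY}.

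\subsection{$D \geq 10$, $D \neq 13,17$}

We begin with an observation. Let $x_{1},x_{2} \in F$ be linearly independent over $\Q$, and let $A,B,C$ be coprime integers with $Ax_{1}^{2}+Bx_{1}x_{2}+Cx_{2}^{2}=0$. Suppose that
\[
px_{1}^{2}+x_{2}^{2}=\sum_{k}(m_{k}x_{1}+n_{k}x_{2})^{2}
\]
with $p,m_{k},n_{k} \in \Z$. Then there is an integer $t$ such that
\begin{equation}
\label{eq:gram}
\sum m_{k}^{2}=p+tA, \qquad 2\sum m_{k}n_{k}=tB, \qquad \sum n_{k}^{2}=1+tC.
\end{equation}
If $tB \neq 0$, then both $p+tA$ and $1+tC$ are at least $1$.

Since the continued fraction of a quadratic irrational is eventually periodic, $\mathfrak{a}$ has a $\Z$-basis $a,b$ with $a/b>1$ and $-1<a'/b'<0$. For $(x_{1},x_{2})=(a,b)$, we then have $AC<0$ and $B \neq 0$. With $p=1$, this forces $t=0$ in \eqref{eq:gram}. So the only way to write $a^{2}+b^{2}$ as a sum of squares of non-zero elements of $\mathfrak{a}$ is $(\pm a)^{2}+(\pm b)^{2}$.

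Put
\[
\omega=
\left\{
\begin{array}{ll}
1+\sqrt{D} & \text{if $D \equiv 2,3 \bmod 4$},\\[2pt]
(1+\sqrt{D})/2 & \text{if $D \equiv 1 \bmod 4$}.
\end{array}
\right.
\]
We have $\omega\omega' \leq -9$ in the first case and $\omega\omega' \leq -5$ in the second. Let $y$ be $\omega$ or $\omega'$, so that $\O_{F}=\Z+\Z y$. Following Peters \cite{Pe}, we consider $7+y^{2}$. For $(x_{1},x_{2})=(1,y)$, we have $(A,B,C)=(\omega\omega',-\Tr\omega,1)$. If $t \neq 0$ in \eqref{eq:gram}, then $t \geq 1$, and $t$ is even when $D \equiv 1 \bmod 4$. In both cases $7+tA<0$, which is impossible. So in any representation of $7+y^{2}$ as a sum of squares in $\O_{F}$, one term is $(\pm y)^{2}$ and the others are squares of rational integers with sum $7$.

Now put $T(y)=\{ \pm y, \pm y/2, \pm 1/y, \pm 2/y \}$. The sets $T(\omega)$ and $T(\omega')$ are disjoint, because $\omega/\omega'$ is irrational and $|\omega\omega'|>4$. We choose $y$ so that $a/b \notin T(y)$. The form
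\[
q=(7+y^{2})X^{2}+(a^{2}+b^{2})Y^{2}
\]
is a sum of squares of elements of $M$. Suppose that $q=\sum_{k}(u_{k}X+v_{k}Y)^{2}$ with $u_{k} \in \O_{F}$ and $v_{k} \in \mathfrak{a}$. After reordering and changing signs, we have $v_{1}=a$, $v_{2}=b$ and $v_{k}=0$ for $k>2$. The coefficient of $XY$ gives $u_{1}a+u_{2}b=0$.

If $u_{1}$ and $u_{2}$ are not both zero, then $u_{2}/u_{1}=-a/b$ is irrational. So one of them is $\pm y$ and the other is $\pm 1$ or $\pm 2$, contrary to $a/b \notin T(y)$. Hence $u_{1}=u_{2}=0$. Since $7$ is not a sum of three squares in $\Z$, there are at least five further terms. Thus $q$ has length $7$.

\subsection{$D=3$}

Here the class number is $1$. Put $\theta=1+\sqrt{3}$ and
\begin{align*}
q &= (\theta X+Y)^{2}+(X+Y)^{2}+X^{2}+X^{2}+Y^{2}+(\theta Y)^{2} \\
&= (7+2\sqrt{3})X^{2}+2(2+\sqrt{3})XY+(7+2\sqrt{3})Y^{2}.
\end{align*}
We show that $q$ is not a sum of five squares of linear forms over $\Z[\sqrt{3}]$. Otherwise, there are vectors $u,v \in \Z[\sqrt{3}]^{5}$ with
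\[
u \cdot u=v \cdot v=7+2\sqrt{3}, \qquad u \cdot v=2+\sqrt{3}.
\]

If $\sum(m_{k}+n_{k}\sqrt{3})^{2}=7+2\sqrt{3}$, then $\sum m_{k}^{2}+3\sum n_{k}^{2}=7$ and $\sum m_{k}n_{k}=1$, so $\sum n_{k}^{2}$ is $1$ or $2$. Hence, up to the order and signs of its entries, each of $u$ and $v$ is
\[
(\theta,1,1,1,0) \quad \text{or} \quad (\theta,\sqrt{3},0,0,0).
\]

Suppose that one of them is of the second type, say $u=(\theta,\sqrt{3},0,0,0)$. Then $\theta v_{1}+\sqrt{3}v_{2}=2+\sqrt{3}$. Reducing modulo $\sqrt{3}$ gives $v_{1} \equiv -1$, so $v_{1}=-1$ or $-\theta$. Then $v_{2}=2+\sqrt{3}$ or $3+2\sqrt{3}$, and neither is a possible entry.

So both are of the first type. If their entries $\pm\theta$ are in the same position, then $u \cdot v \in \pm\theta^{2}+\Z$ has the wrong coefficient of $\sqrt{3}$. We may therefore assume that $u_{1}=v_{2}=\theta$, and then
\[
u \cdot v=(v_{1}+u_{2})\theta+u_{3}v_{3}+u_{4}v_{4}+u_{5}v_{5}.
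\]
It follows that $v_{1}+u_{2}=1$ and $u_{3}v_{3}+u_{4}v_{4}+u_{5}v_{5}=1$. By symmetry, we may assume that $v_{1}=1$ and $u_{2}=0$. Then $u_{3},u_{4},u_{5}$ are all $\pm 1$, while exactly two of $v_{3},v_{4},v_{5}$ are $\pm 1$ and the third is $0$. So the last sum is even, a contradiction.

This completes the proof of Proposition~\ref{prop:binary}.

\section{Theorems~\ref{thm:orders}, \ref{thm:main} and \ref{thm:quartic}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails for some $N$. Then for each $j$ there is a triple $(K_{j},V_{j},M_{j})$, with $M_{j}$ of rank $N$, such that $g_{K_{j}}(M_{j}) \neq g_{F}(M_{j})$ for every subfield $F$ of $K_{j}$ with $\disc R_{F}(M_{j}) \leq j$. Passing to a subsequence preserves this property, so we may assume that all the $K_{j}$'s have the same degree.

We make the identifications of Section~\ref{sec:limits} and let $F$ be the field from Proposition~\ref{prop:field}. The order $R_{F}(M_{j})$ consists of the integer matrices in $F$, so it does not depend on $j$. Its discriminant is therefore at most $j$ for almost all $j$. But for almost all $j$ we also have $F \subseteq K_{j}$ and, by Proposition~\ref{prop:equal}, $g_{K_{j}}(M_{j})=g_{F}(M_{j})$. This contradiction proves the theorem.

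\subsection{Proof of Theorem~\ref{thm:orders}}

We apply Theorem~\ref{thm:main} to $M=\O^{n}$, with $C=C(nd)$. Since $R_{F}(\O^{n})=\O \cap F$, the hypothesis forces $F=\Q$. Hence $g_{\O}(n)=g_{\Q}(\O^{n})=g(nd)$.

If $K$ has no proper subfield other than $\Q$, then the hypothesis says only that $\disc\O>C$. By Hermite's theorem, and since a ring of integers has finitely many subrings of each index, this excludes finitely many orders. The last statement follows because there are infinitely many totally real fields of degree $d$ whose Galois closure has group $S_{d}$.

\subsection{Proof of Theorem~\ref{thm:quartic}}

Let $K$ be a totally real quartic field with $\disc\O_{K}>C(4)$. The subfield given by Theorem~\ref{thm:main} for $M=\O_{K}$ is then proper. Combining this with \eqref{eq:mono}, we obtain
\[
\P(\O_{K})=\min_{F \subsetneq K} g_{F}(\O_{K}).
\]
For $F=\Q$, we have $g_{F}(\O_{K})=g(4)=7$. If $F$ is quadratic, then $\O_{K}$ is an $\O_{F}$-lattice of rank $2$, and $g_{F}(\O_{K})$ is given by Proposition~\ref{prop:binary}; for $F=\Q(\sqrt{3})$ it equals $g_{\Z[\sqrt{3}]}(2)$. Only three quartic fields contain two of $\sqrt{2}$, $\sqrt{3}$ and $\sqrt{5}$, and we exclude these as well. Theorem~\ref{thm:quartic} follows, and with it Conjecture~\ref{conj:KRS}.

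\end{document}
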